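\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainrestated}{Theorem~\ref{thm:main}}
\newtheorem*{spannerrestated}{Corollary~\ref{cor:spanner}}

\title{Spanners and Sparsified Low Diameter Decompositions\\ from Uniform Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fast spanner algorithms typically split a graph into shallow clusters and then connect the clusters by a few edges. Forster, Gr\"osbacher, and de Vos [OPODIS'21] showed that $k$ rounds of the CONGEST model suffice to find clusters whose radius never exceeds $k-1$, together with $O(n^{1+1/k})$ connecting edges in expectation. On a PRAM, the same takes $O(k\log^* n)$ depth and $O(m)$ work. We give a short proof of their theorem. Every vertex draws a rank uniformly from $\{1,\dots,n\}$, a rank is multiplied by about $n^{1/k}$ for each edge it travels, and every vertex follows the smallest value that reaches it. Ties may be broken arbitrarily. The radius bound takes one line, and the size bound follows by counting the ranks with which a single vertex beats all others. The proof needs no order statistics, no memoryless distribution, and no separate treatment of a cap.
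\end{abstract}

\section{Introduction}
Many graph algorithms begin by partitioning the vertices into clusters of small diameter, so that the inside of a cluster can be handled along a shallow tree~\cite{Awe85,Bar96,MPX13}. The remaining cost lies in the edges between clusters. For spanners and synchronizers, most of these edges are redundant, since a vertex never needs more than one edge into the same cluster. Forster, Gr\"osbacher, and de Vos~\cite{FGV21} captured this in the following notion. Throughout, $G=(V,E)$ is an undirected, unweighted graph with $n$ vertices, $m$ edges, and distance function~$d$.

\begin{definition}\label{def:ldd}
A \emph{sparsified $(\zeta,\delta)$-low diameter decomposition} of $G$ consists of a partition of $V$ into \emph{clusters} and a set $F\subseteq E$ with the following properties.
\begin{itemize}
\item Every cluster induces a subgraph of diameter at most $\delta$.
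\item For all $(x,y)\in E$, the set $F$ contains an edge from $x$ to the cluster of $y$, or from $y$ to the cluster of~$x$.
\item $F$ has at most $\zeta$ edges.
\end{itemize}
It is \emph{tree-supported} if every cluster comes with a rooted spanning tree of height at most $\delta/2$.
\end{definition}

The purpose of this paper is to give a simpler proof of their main result~\cite[Theorem~3]{FGV21}.

\begin{theorem}\label{thm:main}
Given an unweighted graph and an integer $k\geq 2$, a randomized algorithm computes a tree-supported sparsified $(\zeta,2k-2)$-low diameter decomposition with $\Exp[\zeta]=O(n^{1+1/k})$. It takes $k$ rounds in the CONGEST model, and $O(k\log^* n)$ depth and $O(m)$ work in the PRAM model.
\end{theorem}

Only the size is bounded in expectation. All other guarantees hold for every outcome of the random choices. In the CONGEST model we obtain $\Exp[\zeta]\leq 2n^{1+1/k}+2n$. The only external tools we use are standard ones for the PRAM implementation, chiefly processor allocation.

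\subparagraph*{Spanners}
A subgraph $H$ on the vertex set $V$ is a \emph{spanner of stretch $\alpha$} if no distance in $H$ exceeds $\alpha$ times the corresponding distance in $G$. Taking the trees together with $F$ gives the main application of~\cite{FGV21}.

\begin{corollary}\label{cor:spanner}
Within the bounds of Theorem~\ref{thm:main} on rounds, depth, and work, one can compute a spanner that always has stretch $2k-1$ and has $O(n^{1+1/k})$ edges in expectation.
\end{corollary}

The sequential greedy algorithm~\cite{ADDJS93} achieves this trade-off, which is optimal under the girth conjecture. The distributed algorithm of Baswana and Sen~\cite{BS07} has stretch $2k-1$ and expected size $O(kn^{1+1/k})$. Miller, Peng, Vladu, and Xu~\cite{MPVX15} used the random shift clustering of~\cite{MPX13} to get size $O(n^{1+1/k})$ with stretch $O(k)$. Elkin and Neiman~\cite{EN19} brought the stretch down to $2k-1$ while allowing a constant failure probability, and~\cite{FGV21} removed the failure probability.

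\subparagraph*{Synchronizers}
In~\cite{FGV21}, Theorem~\ref{thm:main} is also plugged into Awerbuch's synchronizer~$\gamma$~\cite{Awe85}. That deduction uses only the statement of the theorem, so it applies to our construction too. The same paper has a separate result on the probability of cutting an edge of a weighted graph, which we do not consider.

\subsection*{Technical Overview}
In random shift clustering, each vertex $u$ gets a random head start, and $x$ joins the $u$ that reaches it first. The size analysis must bound how many vertices reach $x$ within one step of the winner. In~\cite{MPVX15,EN19}, the head starts are exponentially distributed. One conditions on the $t$-th arrival, applies memorylessness to the earlier arrivals, and sums over $t$. The proof in~\cite{FGV21} follows this plan for a capped geometric distribution. It breaks ties by identifier, shows that this keeps clusters connected, and divides the vertices into four classes to deal with ties and with the cap. The shortest alternative we see in the literature is to stay with~\cite{EN19}, who also bound the size conditioned on all head starts being below $k$, and to let each vertex sample from the conditioned distribution. That route needs the order statistics argument, then the conditioning, and then a treatment of real numbers in short messages.

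We give each vertex $u$ a uniform \emph{rank} $r_u\in\{1,\dots,n\}$ and let $x$ minimize $r_u\lambda^{d(u,x)}$, where $\lambda^k>n$. A rank that has traveled $k$ edges is larger than $n$, so it loses to the rank of $x$ itself. This is the radius bound. For the size, fix all ranks but $r_u$. If $u$ is the sole winner at $x$ for exactly $w$ values of $r_u$, then it is within a factor $\lambda$ of the minimum for at most $\lambda(w+1)$ values. Hence
\[
\Prob[u\text{ is within a factor }\lambda]\;\leq\;\lambda\left(\Prob[u\text{ is the sole winner}]+\tfrac1n\right),
\]
and the right-hand sides sum to at most $2\lambda$. The term $1/n$ pays both for ties and for the bounded range. Since no tie-breaking rule is needed, we can define the clusters through parent pointers, which makes them trees by construction.

Several ingredients are borrowed. After taking logarithms, our clustering is that of~\cite{MPX13} with head starts $\log_\lambda(n/r_u)$. The rule for selecting $F$, and the reduction to counting near-winners, are those of~\cite{EN19,FG19,FGV21}. Fixing all random values but one and charging an event to the probability of winning is also a known device. Bartal~\cite{Bar96} and, for random shifts, Filtser~\cite{Fil19} use such charging to bound cutting probabilities under truncated exponential distributions, and Kalai and Vempala~\cite{KV05} make a similar comparison in online learning. Arbitrary tie-breaking appears in~\cite{SDB14}, in a bound on the number of cut edges. Davies-Peck~\cite{Dav26} analyzes random shifts without memorylessness, for a different purpose. Our contribution is the choice of uniform ranks, for which the charging becomes a plain count and yields all of Theorem~\ref{thm:main}.

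\section{The Clustering Algorithm}\label{sec:clustering}
The algorithm has one parameter, an integer $\lambda$ with $\lambda^k>n$. In both models we will take $\lambda\leq 2n^{1/k}$.

\subsection{Construction}\label{sec:construction}
Each vertex $u$ independently draws a \emph{rank} $r_u$ uniformly from $\{1,\dots,n\}$. Define the \emph{price} of $u$ at $x$ and the \emph{level} of $x$ by
\[
\pi_u(x):=r_u\,\lambda^{d(u,x)}\qquad\text{and}\qquad \ell(x):=\min_{u\in V}\pi_u(x).
\]
The price is infinite if $u$ and $x$ lie in different components. Note that $1\leq \ell(x)\leq r_x\leq n$. A shortest path to $x$ from any other vertex passes through a neighbor of $x$, so
\begin{equation}\label{eq:rec}
\ell(x)=\min\Bigl\{r_x,\ \min_{y:\,(x,y)\in E}\lambda\,\ell(y)\Bigr\}.
\end{equation}
The output is given by two rules, in which all choices are arbitrary.
\begin{enumerate}
\item If $\ell(x)=r_x$, then $x$ is a \emph{center}. Otherwise $x$ chooses as its \emph{parent} a neighbor $y$ with $\ell(x)=\lambda\,\ell(y)$, which exists by~\eqref{eq:rec}. Parents have smaller levels, so the parent edges form a forest rooted at the centers. Its trees are the clusters, and $c_x$ denotes the root of the tree containing $x$.
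\item For each cluster, including its own, in which $x$ has a neighbor $y$ with $\ell(y)\leq\ell(x)$, the vertex $x$ adds to $F$ the edge to one such neighbor.
\end{enumerate}

\subsection{Tree-Support}
The height of the trees is bounded whatever the ranks are.

\begin{lemma}\label{lm:tree}
Every tree has height at most $k-1$, and $\pi_{c_x}(x)\leq\ell(x)$ for every vertex $x$.
\end{lemma}
\begin{proof}
If $x$ has depth $h$, then $\ell(x)=r_{c_x}\lambda^h$. Thus $\lambda^h\leq\ell(x)\leq n<\lambda^k$, so $h\leq k-1$. The second claim follows from $d(c_x,x)\leq h$.
\end{proof}

\subsection{Implementation and Running Time}\label{sec:implementation}
As in earlier work~\cite{MPX13,EN19,FGV21}, the computation is a breadth-first search with delayed starts. Its layers are
\[
L_j:=\{x\in V:\lambda^{j-1}\leq\ell(x)<\lambda^j\},\qquad j=1,\dots,k.
\]
They partition $V$, and any possible parent of a vertex in $L_j$ lies in $L_{j-1}$, where $L_0:=\emptyset$.

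\subsubsection{Distributed Model}
As in~\cite{FGV21}, the vertices know $n$ and $k$ and have identifiers of $O(\log n)$ bits, and an edge of $F$ is reported by the endpoint that selects it. Take $\lambda=\lfloor n^{1/k}\rfloor+1$.

Each vertex $x$ keeps an estimate of its level: the minimum in~\eqref{eq:rec}, restricted to the neighbors it has heard from. It speaks once, in the first round $j$ that it enters with an estimate below $\lambda^j$. At that point it takes the estimate as its level, applies Rule~1, and sends its level and the identifiers of its center and parent to all neighbors.

By induction on $j$, the speakers of round $j$ are exactly the vertices of $L_j$, and their messages are correct. Indeed, by~\eqref{eq:rec} no estimate is too small, so no vertex speaks early. A vertex of $L_j$ is a center or has heard from its possible parents in round $j-1$, so it enters round $j$ with the correct estimate and can apply Rule~1. After $k$ rounds, every vertex knows the levels and centers of all its neighbors and applies Rule~2 locally. Each message has $O(\log n)$ bits.

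\subsubsection{PRAM Model}
We use a randomized CRCW PRAM in which an arbitrary one of several concurrent writes succeeds. Words have $O(\log n)$ bits, and $\lfloor\log_2\cdot\rfloor$ takes constant time~\cite{FW93}. The graph is given by adjacency arrays on $V=\{1,\dots,n\}$. As usual, the work bound $O(m)$ presumes $n=O(m)$. Processors are allocated with the following standard result of Bast and Hagerup; see also~\cite{GMV91}.

\begin{fact}[Interval allocation and marking~\cite{BH95}]\label{fact:alloc}
Let $a_1,\dots,a_q$ be nonnegative integers with sum $S$, and let $N=q+S$. A Las Vegas algorithm builds an array of length $O(S)$ in which each $i$ gets its own block of $a_i$ consecutive cells, all marked with $i$. For any constant $c$, it takes $O(\log^*N)$ depth and $O(N)$ work with probability $1-O(N^{-c})$.
\end{fact}

With $a_i\in\{0,1\}$, this filters a list. We also use the \emph{trivial decomposition}, with singleton clusters and $F=E$, which is always valid.

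\emph{Preparation.} Let $\lambda=2^s$ be the least power of two with $\lambda^k>n$, so $\lambda\leq 2n^{1/k}$. If $m\leq\lambda n$, return the trivial decomposition. Layers with $\lambda^{j-1}>n$ are empty, so we may assume $\lambda^{k-1}\leq n$, and hence $k=O(\log n)$. To make minima easy to find, round every rank down to a power of two and run the construction on the rounded ranks. Lemma~\ref{lm:size} will show that this only doubles the size bound.

Next, list the sets $B_j:=\{u:r_u<\lambda^j\}$ for $j=k,\dots,1$, starting from $B_k=V$ and filtering repeatedly. Rounding does not affect these sets. Their total size has mean at most $n+\sum_{j<k}\lambda^j\leq 3n$, and is a sum of $n$ independent terms in $[0,k]$. By Hoeffding's inequality, it exceeds $4n$ with probability at most $e^{-2n/k^2}=O(1/n)$.

\emph{Round $j$.} By~\eqref{eq:rec}, $L_j$ consists of the vertices outside earlier layers that lie in $B_j$ or have a neighbor in $L_{j-1}$. To list them, allocate a processor to each vertex of $B_j$ and to each edge leaving $L_{j-1}$, elect one processor per new vertex by a concurrent write, and filter. The levels in $L_{j-1}$ are powers of two, so they take at most $s$ values. Give each $x\in L_j$ a table with one cell per value, in increasing order, and let each neighbor $y\in L_{j-1}$ write its name into the cell for $\ell(y)$. With $s^2$ processors, one per pair of cells, $x$ finds the first nonempty cell, if any, in constant depth. It can now evaluate~\eqref{eq:rec} and apply Rule~1.

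\emph{Selecting $F$.} Every directed edge $(x,y)$ with $\ell(y)\leq\ell(x)$ writes $y$ into cell $(x,c_y)$ of an $n\times n$ array, and joins $F$ if it reads $y$ back. Only written cells are read, so the array needs no initialization.

\emph{Cost.} There are $O(k)$ calls to Fact~\ref{fact:alloc}. Pad each with $\lceil\sqrt n\rceil$ dummy requests of size one, so that all of them meet their bounds with probability $1-O(1/n)$. The depth is then $O(k\log^*n)$. The work is $O(m+ns^2+\sum_j|B_j|+k\sqrt n)$, and $ns^2=O(\lambda n)=O(m)$. Thus the computation stays within $O(k\log^*n)$ depth and $O(m)$ work with probability $1-O(1/n)$. If it is about to exceed either budget, we stop and return the trivial decomposition, as is done in~\cite{FGV21}. Both bounds now hold always, and $\Exp[|F|]$ grows by only $O(m/n)=O(n)$.

\section{Constructing a Sparsified Low Diameter Decomposition}\label{sec:size}
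It remains to analyze $F$. We first show that few prices at a vertex are close to the minimum.

\begin{lemma}\label{lm:close}
Let $x\in V$ and $a\geq 1$. The expected number of vertices $u$ with $\pi_u(x)\leq a\,\ell(x)$ is at most $2a$.
\end{lemma}
\begin{proof}
Call such a vertex \emph{close}, and say that $u$ \emph{wins} if $\pi_u(x)<\pi_v(x)$ for all $v\neq u$. Only vertices in the component of $x$ can be close. Take such a vertex $u$, and fix all ranks except $r_u$. The ranks with which $u$ wins form an initial segment $\{1,\dots,w\}$, where $0\leq w\leq n$. If $r_u>a(w+1)$, then $w+1$ is a possible rank with which $u$ does not win, so some $v\neq u$ has
\[
\pi_v(x)\leq (w+1)\lambda^{d(u,x)}<\pi_u(x)/a,
\]
and $u$ is not close. So, of its $n$ equally likely ranks, $u$ wins with $w$ and is close with at most $a(w+1)$. Averaging over the other ranks gives
\[
\Prob[u\text{ is close}]\leq a\left(\Prob[u\text{ wins}]+\tfrac1n\right).
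\]
At most one vertex wins, so the sum over $u$ is at most $2a$.
\end{proof}

\begin{lemma}\label{lm:size}
The set $F$ has the second property of Definition~\ref{def:ldd}, and $\Exp[|F|]\leq 2\lambda n$. If the ranks are first rounded down to powers of two, the same holds with $4\lambda n$.
\end{lemma}
\begin{proof}
Name the endpoints of an edge $x$ and $y$ so that $\ell(y)\leq\ell(x)$. By Rule~2, $x$ adds an edge into the cluster of $y$. This is the required property.

Whenever $x$ adds an edge $(x,y)$, Lemma~\ref{lm:tree} gives
\begin{equation}\label{eq:close}
\pi_{c_y}(x)\leq\lambda\,\pi_{c_y}(y)\leq\lambda\,\ell(y)\leq\lambda\,\ell(x).
\end{equation}
Different edges added by $x$ have different centers $c_y$. So, however the arbitrary choices are made, Lemma~\ref{lm:close} with $a=\lambda$ shows that $x$ adds at most $2\lambda$ edges in expectation.

Rounding lowers each price by a factor between $1$ and $2$. Hence~\eqref{eq:close} for the rounded ranks implies $\pi_{c_y}(x)\leq 2\lambda\,\ell(x)$ for the original ranks, and we apply Lemma~\ref{lm:close} with $a=2\lambda$.
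\end{proof}

We can now collect the pieces.

\begin{mainrestated}[Restated]
Given an unweighted graph and an integer $k\geq 2$, a randomized algorithm computes a tree-supported sparsified $(\zeta,2k-2)$-low diameter decomposition with $\Exp[\zeta]=O(n^{1+1/k})$. It takes $k$ rounds in the CONGEST model, and $O(k\log^* n)$ depth and $O(m)$ work in the PRAM model.
\end{mainrestated}
\begin{proof}
By Lemma~\ref{lm:tree}, each cluster is spanned by a tree of height at most $k-1$, so it induces a subgraph of diameter at most $2k-2$. Since $\lambda\leq 2n^{1/k}$, Lemma~\ref{lm:size} gives the other two properties with $\zeta=|F|$. The bounds on rounds, depth, and work were shown in Section~\ref{sec:implementation}. On the PRAM, returning the trivial decomposition contributes $O(\lambda n)$ to the expected size.
\end{proof}

\subsection{Constructing a Spanner}
For completeness, we include the usual step from a decomposition to a spanner.

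\begin{spannerrestated}[Restated]
Within the bounds of Theorem~\ref{thm:main} on rounds, depth, and work, one can compute a spanner that always has stretch $2k-1$ and has $O(n^{1+1/k})$ edges in expectation.
\end{spannerrestated}
\begin{proof}
Let $H$ consist of $F$ and the at most $n-1$ tree edges. For any $(x,y)\in E$, one endpoint, say $x$, has an edge of $F$ into the cluster of the other. From there, at most $2k-2$ tree edges lead to $y$. Replacing each edge of a shortest path in this way multiplies its length by at most $2k-1$.
\end{proof}

\section{Conclusion}
With uniform ranks and multiplicative distances, the guarantees of~\cite{FGV21} follow from two observations. No rank survives $k$ multiplications by $\lambda$, and a vertex that wins with $w$ ranks is close with at most $\lambda(w+1)$. Our size bound, like theirs, holds in expectation. We do not address their questions of whether it can be obtained with high probability, or deterministically, in the same number of rounds.

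\end{document}
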